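# A short proof that the growth rate of Av(1324) lies between 10.3 and 13.5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevan, Brignall, Elvey Price and Pantone proved that the growth rate of the 1324-avoiding permutations lies between 10.271012 and 13.5. We give a short, self-contained proof of both bounds, with the lower one raised to 10.3. Both are deduced from one generating function identity. Every step, including the arithmetic, can be checked by hand.

## 1. Introduction

Let $S_n$ be the number of permutations of length $n$ that avoid 1324. The limit $\mu=\lim S_n^{1/n}$ exists by supermultiplicativity [1]. Bevan, Brignall, Elvey Price and Pantone [3, Theorems 4.1 and 7.1] proved that
$$10.271012\le\mu\le 13.5,$$
improving the bounds 9.81 of Bevan [2] and 13.74 of Bóna [4]. We prove the following slightly stronger statement.

**Theorem.** $10.3\le \mu\le 13.5$.

**Previous proofs.** The proof in [3] counts two-cell permutations called *dominoes*. It uses a bijection with arch configurations, followed by a computer calculation of iterated discriminants. The lower bound then needs:

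- two concentration theorems, again obtained by computer algebra;
- a reduction to balanced dominoes;
- two coefficientwise log-convexity results;
- an estimate for coefficients of large powers;
- a numerical evaluation with five parameters.

The best bounds I know of are in two recent preprints. Norton [9] obtains $\mu\ge10.412263$ by combining the enumeration, concentration and log-convexity results of [3] with the Harris inequality. Brignall [7] obtains $\mu\le13.167248$ by refining the enumeration of [3] and adding shuffle automata, with a machine-checked certificate. Both add to the machinery of [3]. This paper removes most of that machinery, and does not reach their constants.

**What is new.** Two arguments replace the steps of [3] listed above.

1. After a change of variable, the functional equation for dominoes is *symmetric* in the unknown series and the auxiliary variable. This solves it in a few lines, even with a weight on the points called leaves (Proposition 2).
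2. We glue dominoes together using *marks*, whose only effect on the generating function is to rescale its two variables (Proposition 4). We sum over all dominoes, so we need no information about a typical one.

**What is borrowed.** Dominoes, their leaves, the encoding behind the upper bound, and the staircase of dominoes and connecting cells all come from [3]. So does the observation that leaves can be interleaved freely, which Norton [9] applied along both axes. The colouring in Section 3 is due to Claesson, Jelínek and Steingrímsson [8]. We prove everything we use from these sources. The outside facts we need are Lagrange inversion and the enumeration of 132-avoiders by the Catalan numbers.

**Conventions.** We identify a permutation with its plot, and write $p\prec p'$ if the point $p'$ is above and to the right of $p$. Every permutation splits uniquely into skew-indecomposable blocks, each above and to the left of the next. We call these its *components*. If $p\prec p'$, then $p$ and $p'$ lie in the same component. A permutation avoids 132, or 213, exactly when all its components do.

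## 2. Dominoes

A *split permutation* is a possibly empty permutation whose points are coloured red and blue so that:

- every red point is below every blue point;
- the red points avoid 132;
- the blue points avoid 213.

A *domino* is a split permutation that avoids 1324. A *crossing* consists of red points $a\prec a'$ and blue points $b\prec b'$ in the left-to-right order $a,b,a',b'$.

**Lemma 1.** *A split permutation is a domino if and only if it has no crossing.*

*Proof.* A crossing is a 1324. Conversely, in any 1324 the "2" is red, since otherwise "324" is a blue 213. The "3" is blue, since otherwise "132" is red. So the "1" is red, the "4" is blue, and the four points form a crossing. ∎

A red point $p$ is a *leaf* if there is no red $p'\prec p$. A blue point $p$ is a *leaf* if there is no blue $p'\succ p$. Thus the two middle points of a crossing are non-leaves. Rotating by a half-turn and exchanging the colours is an involution on dominoes that preserves leaves.

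Let a domino $\delta$ have $i(\delta)$ non-leaves and $\ell(\delta)$ leaves, and put
$$D(x,y)=\sum_\delta x^{i(\delta)}y^{\ell(\delta)},\qquad 
T(x,y)=\frac12\,\frac{\partial (x^2D)}{\partial x}=\sum_\delta\Big(1+\frac{i(\delta)}2\Big)x^{i(\delta)+1}y^{\ell(\delta)} .$$

**Proposition 2.** *As formal power series,*
$$T=x-y+\frac{y}{(1-T)^2}.\tag{1}$$

*Proof.* Let $A$ be the same sum as $D$, with an extra factor $u^c$ for a domino whose red part has $c$ components. We classify nonempty dominoes by their rightmost point.

*The rightmost point is red.* Append a red point to the right of a domino with $c$ red components. This creates no crossing, because a crossing ends in a blue point. It creates no red 132 exactly when the red points above it all precede the red points below it. This means that, for some $0\le j\le c$, it lies below the first $j$ red components and above the others.

The new red part has $j+1$ components. The new point is a leaf exactly when $j=c$, and the old points keep their leaf status. So $u^c$ is replaced by $yu^{c+1}+x(u+\dots+u^c)$, and this case contributes
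$$yuA+\frac{xu}{u-1}(A-D).$$

*The rightmost point is blue.* Let $e_1,\dots,e_k$ be the blue points that are not above it, from left to right, so that $e_k$ is the rightmost point itself. They increase, since a descent among them would form a 213 with $e_k$. From left to right the domino reads
$$\delta_1\,e_1\,\delta_2\,e_2\cdots\delta_k\,e_k,$$
where each $\delta_j$ is a possibly empty domino whose blue points are above $e_k$.

If $p\in\delta_j$ and $p'\in\delta_{j'}$ have the same colour and $j<j'$, then $p$ is above $p'$. Otherwise $p\,e_j\,p'$ would be a blue 213, or $p\,e_j\,p'\,e_k$ would be a crossing. Hence $\delta_1,\dots,\delta_k$ determine the domino.

Conversely, assemble any $k\ge1$ dominoes in this way. The result has the following property.

> (∗) If $p\in\delta_j$, and $p'\succ p$ has the same colour as $p$, then $p'\in\delta_j$.

It follows that any forbidden configuration would lie in a single $\delta_j$:

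- For a red 132, apply (∗) to its first point.
- A blue 213 cannot start at an $e_j$, since no blue point is below and to the right of $e_j$. By (∗) its first and last points lie in one $\delta_j$, and hence so does its middle point.
- In a crossing $a\,b\,a'\,b'$, the points $a,a'$ lie in one $\delta_j$ by (∗). Then so does $b$, which is between them, and so does $b'$ by (∗).

So the result is a domino. Also by (∗), the numbers of red components add, and the points of each $\delta_j$ keep their leaf status. Among $e_1,\dots,e_k$, only $e_k$ is a leaf. This case therefore contributes $\sum_{k\ge1}x^{k-1}yA^k$.

Adding the empty domino gives
$$A=1+yuA+\frac{xu}{u-1}(A-D)+\frac{yA}{1-xA}.\tag{2}$$

*Solving the equation.* Substitute $u=1/(1-w)$, so that $u/(u-1)=1/w$. Write $X(w)=xA$, which is a power series in $x,y,w$. Multiplying (2) by $xw$ and rearranging gives
$$x^2D=\Phi\big(w,X(w)\big),\qquad 
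\Phi(w,v)=x(w+v)-wv+ywv\Big(\frac1{1-w}+\frac1{1-v}\Big).\tag{3}$$
Note that $\Phi$ is symmetric in $w$ and $v$.

Since $X$ is divisible by $x$, iterating $t\mapsto X(t)$ from $0$ converges to a power series $t(x,y)$, divisible by $x$, with $X(t)=t$. Differentiate (3) with respect to $w$ and put $w=t$:
$$0=\Phi_w(t,t)+\Phi_v(t,t)\,X'(t).$$
The two partial derivatives are equal by symmetry, and $1+X'(t)$ has constant term 1. Hence both vanish:
$$0=\Phi_v(t,t)=\Phi_w(t,t)=x-t-y+\frac{y}{(1-t)^2}.$$
So $t$ satisfies (1).

Finally, differentiate $x^2D=\Phi(t,t)$ with respect to $x$. The terms containing $\partial t/\partial x$ vanish, leaving $\partial(x^2D)/\partial x=2t$. Thus $t=T$. ∎

Versions of (2) are derived through arch configurations in [3, 7]. Differentiating at a well-chosen series is in the spirit of the quadratic method (see [6]). Here the symmetry makes elimination unnecessary.

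**Corollary 3.**

(a) *The number $d_n$ of dominoes with $n\ge1$ points is at most $(27/4)^n$.*

(b) *If $0<x<x_0$, $0<y<y_0$ and $D(x_0,y_0)<\infty$, then $27y\le4(1-x+y)^3$.*

*Proof.* (a) At $x=y=z$, equation (1) reads $T=z/(1-T)^2$. By Lagrange inversion,
$$d_n\le[z^{n+1}]\,T(z,z)=\frac1{n+1}\binom{3n+1}{n}\le\Big(\frac{27}4\Big)^n.$$
The last step uses $\binom{3n+1}{n}2^{2n+1}\le(1+2)^{3n+1}$.

(b) The factor $(1+i/2)(x/x_0)^i$ is bounded in $i$, so $T=T(x,y)$ is finite. Write (1) as
$$T=x+y\sum_{m\ge1}(m+1)T^m.$$
All coefficients are nonnegative, so this identity holds numerically at $(x,y)$, and it forces $T<1$. By (1) and the AM–GM inequality,
$$1-x+y=\frac{1-T}2+\frac{1-T}2+\frac y{(1-T)^2}\ge3\Big(\frac y4\Big)^{1/3}.\qquad∎$$

## 3. The upper bound

Let $\pi$ avoid 1324, and colour its points from left to right. Colour $p$ blue if there is a blue $p'\prec p$, or if $p$ completes a 132 with two earlier red points. Otherwise colour it red. Then the red points avoid 132, and

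> (†) a red point to the right of a blue point is below it.

The blue points avoid 213. Indeed, suppose $f\,g\,h$ is a blue 213. Following the first colouring rule backwards from $g$, we reach a blue point $g'\preceq g$ that ends a 132, say $a\,c\,g'$, with $a$ and $c$ red. If $c$ is to the left of $f$, then $a\,f\,g\,h$ is a 1324. Otherwise $c$ is below $f$ by (†), and $a\,c\,g'\,h$ is a 1324. Both are impossible.

Now lift all the blue points above all the red ones, keeping their positions and the vertical order within each colour. This gives a split permutation. A crossing $a\,b\,a'\,b'$ in it would already have been a 1324 in $\pi$, because $a'$ is below $b$ in $\pi$ by (†). So it is a domino.

We recover $\pi$ from this domino and the set of original heights of the blue points. Corollary 3(a) now gives
$$S_n\le2^nd_n\le13.5^{\,n}.$$

## 4. The lower bound

Let $q_n$ be the number of skew-indecomposable 132-avoiders of length $n\ge1$. By a half-turn, the number is the same for 213. Put $Q=Q(z)=\sum q_nz^n$. Since $1/(1-Q)$ is the Catalan generating function,
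$$Q=\tfrac12\big(1-\sqrt{1-4z}\big),\qquad z=Q-Q^2 .$$
Fix $0<z\le2/9$, so that $Q\le1/3$, and put $r=Q/(1-2Q)\le1$. Then
$$\sum_{n\ge1}(n-1)^\varepsilon q_nz^n\ \ge\ Q\,r^\varepsilon\qquad(\varepsilon=0,1,2).\tag{4}$$
For $\varepsilon=0$ the sum is $Q$. For $\varepsilon=1$ it is $zQ'-Q=Qr$, since $Q'=1/(1-2Q)$. For $\varepsilon=2$ it is at least $Qr\ge Qr^2$.

**Proposition 4.** *If $\mu z<1$ and $0<\sigma<\sqrt Q$, then $D(x_0,y_0)<\infty$, where*
$$x_0=\frac z{1-\sigma},\qquad y_0=x_0(1+\sigma r).$$

*Proof.* **Step 1: marked dominoes.** Given a domino, list the points of each colour in order of height. A list of $m$ points has $m+1$ gaps, counting both ends. To *mark* the domino, put any number of *bars* in each gap of each list, and *circle* any set of leaves. Bars and circles are both called *marks*. The marks in each list are linearly ordered.

Give a marked domino the weight $z^{\#\text{points}}\,r^{\#\text{circles}}$. Let $M(i,j)\in[0,\infty]$ be the total weight of those with $i$ marks in the red list and $j$ in the blue list. The half-turn shows that $M(i,j)=M(j,i)$.

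If each mark receives an additional factor $\sigma$, then each gap contributes $1/(1-\sigma)$ and each leaf contributes $1+\sigma r$. Hence
$$\sum_{i,j\ge0}M(i,j)\,\sigma^{i+j}=\frac{D(x_0,y_0)}{(1-\sigma)^2}.\tag{5}$$
We bound $M(i,j)$ by gluing marked dominoes into 1324-avoiders.

**Step 2: the staircase.** Fix $k\ge1$. Arrange cells $1,\dots,6k+1$ in a grid, with cell $2m$ immediately below cell $2m-1$, and cell $2m+1$ immediately to the right of cell $2m$. For $k=1$ the arrangement is
$$\begin{matrix}\boxed{1}&&&\\ 2&3&&\\ &\boxed{4}&5&\\ &&6&\boxed{7}\end{matrix}$$
The $2k+1$ cells $1,4,7,\dots$, boxed here, are the *connecting cells*. The other cells form $2k$ pairs $(2,3),(5,6),\dots$, which will hold dominoes.

A *filling* consists of a blue 213-avoider in each odd cell, a red 132-avoider in each even cell, and an interleaving of the points of every two consecutive cells. The interleaving is by position if the cells share a column, and by height if they share a row.

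Each row and column contains at most two cells, so any such choices define a permutation. The filling is determined by that permutation together with the $6k$ grid lines. Since $\mu z<1$,
$$G_k:=\sum_{\text{1324-avoiding fillings}}z^{\#\text{points}}\ \le\ \sum_{n\ge0}(n+1)^{6k}S_nz^n<\infty .$$

Any 1324 in a filling lies within two consecutive cells (compare [5]). To see this, note that of two distinct non-consecutive cells, one is entirely above and to the left of the other. So the "1" and the "4" lie in equal or consecutive cells. The other two points lie in the rectangle that they span.

Two consecutive cells form a split permutation, after reflection in the diagonal if they share a row. This reflection exchanges position and height. It preserves $\prec$ and the patterns 132, 213 and 1324. By Lemma 1, a filling avoids 1324 provided that none of these split permutations has a crossing.

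**Step 3: gluing.** Fix $i,j\ge0$. The connecting cells will have $i,j,i,\dots,j,i$ components, in this order.

In each of the $2k$ pairs place a marked domino, reflected if the pair shares a row. Require each of its two lists to have as many marks as the adjacent connecting cell has components. Since $M$ is symmetric, the choices for each pair have total weight $M(i,j)$.

Each list is ordered along the coordinate in which its cell must be interleaved with the adjacent connecting cell. Choose the components of the connecting cells. For each list, match its marks to the components of the adjacent connecting cell, in order along that coordinate. Then interleave as follows.

- A component matched to a bar takes the place of that bar.
- A component matched to a circle surrounds the circled leaf and no other point of the list. If the component has $n$ points, there are $n-1$ ways to do this, one for each of its internal gaps.

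For example, take the list $p_1\mid p_2\ p_3$ with $p_3$ circled, and components of sizes 2 and 3. The two possible interleavings are
$$p_1\,{\bullet}{\bullet}\,p_2\,{\bullet}\,p_3\,{\bullet}{\bullet}\qquad\text{and}\qquad p_1\,{\bullet}{\bullet}\,p_2\,{\bullet}{\bullet}\,p_3\,{\bullet}\,.$$

The resulting filling avoids 1324. There is no crossing within a domino. A crossing between a domino cell and a connecting cell would put a non-leaf of the domino between two points of one component, and we put only leaves there.

The filling also determines all our choices. It shows the dominoes, the components and the interleavings. The circled leaves are those surrounded by a component, and the remaining components show where the bars were.

**Step 4: counting.** Fix the marked dominoes. There are $(k+1)i+kj$ components to choose, and the choices are independent. A component has at most two neighbouring lists, so it is matched to $\varepsilon\le2$ circles. By (4), the choices for this component and its interleavings contribute at least $Qr^\varepsilon$.

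Every circle is matched to exactly one component. So these factors $r$ are exactly the ones in the weights of the marked dominoes. Summing over the marked dominoes gives
$$G_k\ \ge\ Q^{(k+1)i+kj}M(i,j)^{2k}\ \ge\ \Big(\theta_k^{\,i+j}M(i,j)\Big)^{2k},\qquad\text{where }\theta_k=Q^{(k+1)/(2k)}.$$
Thus $M(i,j)\le G_k^{1/(2k)}\,\theta_k^{-(i+j)}$ for all $i,j$.

Since $\theta_k\to\sqrt Q>\sigma$, we can choose $k$ with $\theta_k>\sigma$. The left side of (5) is then bounded by a product of two convergent geometric series. ∎

**Proof that $\mu\ge10.3$.** Suppose that $\mu<10.3$, and take $z=1/10.3$ and $\sigma=0.33$. Since
$$0.1089\,(1-0.1089)=0.09704079<z,$$
we have $Q>0.1089=\sigma^2$ and $r>0.1089/0.7822>0.139$. By Proposition 4, $D(x_0,y_0)$ is finite, where
$$x_0=\frac1{6.901}>0.1449,\qquad y_0>0.1449\,(1+0.33\cdot0.139)>0.1515 .$$
Corollary 3(b), with $x=0.1449$ and $y=0.1515$, now gives
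$$4.0905=27\cdot0.1515\le4\cdot1.0066^3<4\cdot1.02=4.08 .$$
This contradiction completes the proof of the Theorem. ∎

## 5. Two by-products

The other two theorems of [3] follow as well.

*The number of dominoes* [3, Theorem 3.1]. At $x=y=z$ we have $z=T(1-T)^2$, so $z^2D=\Phi(T,T)=T^2-2T^3$. Lagrange inversion gives
$$d_n=\frac2{n+2}\binom{3n+3}{n}-\frac6{n+2}\binom{3n+2}{n-1}=\frac{2\,(3n+3)!}{(n+2)!\,(2n+3)!}.$$

*The bound $81/8$* [3, Theorem 5.1]. This is what Section 4 gives when only bars are used. Then $y_0=x_0$, and Corollary 3(b) yields $z/(1-\sqrt Q)\le4/27$. The left side equals $Q(1+\sqrt Q)$, so $Q\le1/9$ and $z\le8/81$.
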